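\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\s}[2]{\langle #1|#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Brun Expansions along Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Brun algorithm} desubstitutes a stepped plane according to its normal vector. Its ergodic theory describes Lebesgue-almost every normal vector, and says nothing about a one-parameter family such as $(1,t,t^2)$. We prove that, for planes of $\mathbb{R}^3$, almost every point of any $C^2$ curve with non-vanishing curvature, and of any irrational algebraic line, has a \emph{normal} Brun expansion. Its convergents moreover grow at the generic rate and approximate it at least at the generic rate. The main step is a rigidity theorem: the Gauss measure is the only invariant measure with integrable logarithms of partial quotients which is absolutely continuous along an equivariant family of irrational lines.
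\end{abstract}

\noindent{\small{\bf Keywords:} Brun algorithm, equidistribution, Gauss measure, measure rigidity, multidimensional continued fraction, normal number, stepped plane.}

\section{Introduction}

A Sturmian word is built by a sequence of substitutions which is read on the continued fraction of its slope. The statistics of this sequence are governed by the Gauss measure. For almost every slope, each block of partial quotients has a prescribed frequency, and the denominators of the convergents grow at L\'evy's rate.

Berth\'e and Fernique \cite{BF} obtained the first half of this picture for \emph{stepped planes}. They showed that the Brun expansion of the normal vector can be read on local configurations, by successive desubstitutions. The second half is known for Lebesgue-almost every vector. The Brun map has an explicit Gauss measure \cite{AN,Sch}, and in $\mathbb{R}^3$ its convergence is almost everywhere exponentially strong \cite{FIKO}. See also \cite{AD,BST} for other invariant measures and the associated $S$-adic systems, and \cite{BCLP} for finite orbits.

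A new question arises once the slope has two coordinates: what happens if they are \emph{dependent}? The main example is $(1,t,t^2)$, the vector to which such algorithms are applied in order to study a single number $t$. These vectors form a null set, on which the ergodic theorem is silent. In Diophantine approximation this is the setting of Mahler's problem \cite{KM}. For diagonal flows on spaces of lattices, equidistribution of curves is due to Shah \cite{Sha}, and genericity of almost every point is studied in \cite{FSU,SW,SY}. These results do not determine Brun expansions, because the bases produced by the algorithm need not be close to reduced ones. We know of no earlier normality theorem on curves for a multidimensional continued fraction algorithm.

The images of a curve give rise to measures which are absolutely continuous in one direction only, like the \emph{$u$-Gibbs measures} of Pesin and Sinai \cite{PS}. The closest rigidity results concern smooth maps. They are those of Tsujii \cite{Tsu}, of Alvarez, Leguil, Obata and Santiago \cite{ALOS}, of Cantarino and Santiago \cite{CS}, and of Brown, Eskin, Filip and Rodriguez Hertz \cite{BEFR}. The Brun map has infinitely many discontinuities. It also has periodic points with non-real multipliers, hence no invariant cone of strongly expanded directions. Our proof relies instead on its arithmetic and on its self-duality.

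The paper is organized as follows. Sec.~\ref{sec:brun} recalls the algorithm and states the main result: almost every point of a curved arc, or of a Diophantine line, is typical (Th.~\ref{th:main}). Sec.~\ref{sec:few} shows that an invariant measure of positive entropy cannot be concentrated near few lines. Sec.~\ref{sec:rigid} applies this to a measure and to its time reversal, and deduces the rigidity theorem (Th.~\ref{th:rigid}). Sec.~\ref{sec:arcs} proves that the images of an arc straighten, and are seldom short or close to a rational line. Sec.~\ref{sec:proof} completes the proof and derives the rate of approximation (Cor.~\ref{cor:rate}). Sec.~\ref{sec:rem} discusses the hypotheses and what remains open.

\section*{Notation}

We work in $\mathbb{R}^3$, with canonical basis $(e_1,e_2,e_3)$, scalar product $\s{\cdot}{\cdot}$ and cross product $\times$. The norm $|\cdot|$ of a vector or matrix is its largest entry in absolute value. We set
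$$D=\{x\neq0 \mid 0\le x_2\le x_1,\ 0\le x_3\le x_1\},\qquad Q=\{x\in D\mid x_1=1\}.$$
A \emph{point} is an element of the square $Q$. A vector of $D$ represents the point on the same ray. If $x,y\in D$, then $\s xy\ge|x||y|$, so that $|x\times v|\asymp|x||v|$ for $v\perp y$.

A line meeting $Q$ is given by an equation $\s\pi x=0$ with $|\pi|=1$, and is identified with $\pm\pi$. Then $|\s\pi x|$ is comparable to the distance from $x$ to the line. The distance between two lines is $|\pi\times\pi'|$. A line is \emph{rational} if $\pi$ is proportional to an integer vector. A point is \emph{totally irrational} if it lies on no rational line.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Mutual information is denoted by $I(\cdot\,;\cdot)$.

\section{Brun expansions}\label{sec:brun}

\subsection{The algorithm}

A \emph{letter} is a pair $(a,j)$, where $a\ge1$ is an integer and $j\in\{2,3\}$. Its matrix is
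$$B_{a,2}=\begin{pmatrix}a&1&0\\1&0&0\\0&0&1\end{pmatrix}\quad\text{or}\quad B_{a,3}=\begin{pmatrix}a&0&1\\0&1&0\\1&0&0\end{pmatrix}.$$
The cones $B_{a,j}D$ have disjoint interiors and cover $D\setminus\mathbb{R}e_1$. The \emph{Brun map} $T$ acts as $B_{a,j}^{-1}$ on $B_{a,j}D$. This is the algorithm of \cite{BF}, with the largest entry placed first.

For a word $w=w_1\cdots w_n$, let $\bar w$ be its reversal and put
$$M_w=B_{w_1}\cdots B_{w_n},\qquad q_w=(M_w)_{11},\qquad [w]=M_wD\cap Q.$$
The \emph{cylinder} $[w]$ is a closed quadrilateral. Both $M_w$ and $M_w^\top=M_{\bar w}$ map $D$ into itself. It follows that, for $x\in Q$,
\begin{equation}\label{eq:q}
|M_w|\asymp q_w,\quad q_w\le(M_wx)_1\le3q_w,\quad q_vq_w\le q_{vw}\le3q_vq_w .
\end{equation}
Hence $[w]$ has area $\asymp q_w^{-3}$. Every word of length three has $q_w\geq 2$, so $q_w\ge2^{\lfloor n/3\rfloor}$.

A totally irrational point $x$ has a unique \emph{expansion} $w_1w_2\cdots$. Writing $q_n=q_{w_1\cdots w_n}$, one gets from \eqref{eq:q}
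\begin{equation}\label{eq:levy}
\log q_n=-\sum_{i<n}\log\max\big((T^ix)_2,(T^ix)_3\big)+O(1).
\end{equation}
The \emph{Gauss measure} $\mu_G$ is the probability measure on $Q$ with density proportional to
$$\frac{2+x_2+x_3}{(1+x_2)(1+x_3)(1+x_2+x_3)}.$$
It is $T$-invariant and ergodic \cite{AN,Sch}. Put $\lambda_G=-\int\log\max(x_2,x_3)\,d\mu_G$.

\begin{definition}
A totally irrational point is \emph{typical} if every word $w$ occurs in its expansion with frequency $\mu_G([w])$, and $\frac1n\log q_n\to\lambda_G$.
\end{definition}

\begin{definition}
A line $\pi$ is \emph{Diophantine} if for every $\varepsilon>0$ there is $c>0$ such that $|P\times\pi|\ge c|P|^{-1-\varepsilon}$ for all non-zero $P\in\mathbb{Z}^3$.
\end{definition}

This holds as soon as one ratio of two coefficients of $\pi$ has irrationality exponent $2$. By Roth's theorem, every irrational line with algebraic coefficients is Diophantine.

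\begin{theorem}\label{th:main}
Let $\gamma\subset Q$ be a $C^2$ arc with non-vanishing curvature, or a segment of a Diophantine line. Then almost every point of $\gamma$, with respect to arc length, is typical.
\end{theorem}

\subsection{Contraction}

For a word $w$, define
$$\rho(w)=\max\{|M_w^\top P|\ :\ |P|=1,\ P\perp x\text{ for some }x\in[w]\}.$$
Call $w$ \emph{complete} if it is a product of four words, each containing both values of $j$. The next lemma is an inequality of Paley--Ursell type; compare \cite{PU,AD}.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item One has $\rho(w)\le1$ and $\rho(vw)\le\rho(v)\rho(w)$. If $w$ is complete, then $\rho(w)<1$.
\item If $y\in D$ and $v\perp y$, then $|M_w^{-1}v|\ge|v|/\rho(\bar w)$.
\item One has $|M_w^{-1}|\lesssim q_w$ and $\operatorname{diam}[w]\lesssim1/q_w$.
\item If a line $\pi$ meets $[w]$, then $|\s\pi z|\lesssim|M_w^\top\pi|/q_w$ for all $z\in[w]$, and the line meets $[w]$ in a segment of length $\lesssim1/(q_w^2|M_w^\top\pi|)$.
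\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $x=B_{a,2}x'$ with $x'\in D$, and let $P\perp x$ be non-zero. Then $B_{a,2}P=(P_1',P_1,P_3)$, where
$$P_1'=aP_1+P_2,\qquad x_1'P_1'=-x_2'P_1-x_3'P_3.$$
If $P_1P_3\le0$, the second formula gives $|P_1'|\le|P|$, strictly if $x'$ is interior to $D$. If $P_1P_3>0$, it gives $P_1P_1'\le0$, and then $|P_1'|=|P_2|-a|P_1|<|P|$. The case $j=3$ is symmetric. Thus $\rho\le1$, and submultiplicativity is clear.

Now let $w=u_1u_2u_3u_4$ be complete. The matrix $M_{u_4}$ maps $D$ to positive vectors, and every $B_{a,j}$ maps the positive vectors of $D$ to interior ones. So the inequalities above are strict throughout $u_1u_2$. By the end of $u_1u_2$, all three initial entries of $P$ have been discarded. Compactness gives $\rho(w)<1$.

2. The vector $v'=M_w^{-1}v$ is orthogonal to $M_{\bar w}y$, and $v=M_{\bar w}^\top v'$.

3 and 4. For $z\in[w]$, \eqref{eq:q} gives $|\s Pz|\le3|M_w^\top P|/q_w$ for every $P$. Take $x\in[w]$, $P=e_2-x_2e_1$ and $P'=e_3-x_3e_1$. Then $M_w^\top P$ and $M_w^\top P'$ have norm at most $1$, which bounds the diameter. It also bounds $M_w^{-1}$: apply $M_w^{-1}(X\times Y)=\pm M_w^\top X\times M_w^\top Y$ to pairs taken from $\{e_1,P,P'\}$.

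Last, let $x,z\in[w]$ lie on $\pi$. Then $x\times z=c\pi$ with $|c|\asymp|x-z|$, and $|cM_w^\top\pi|=|M_w^{-1}x\times M_w^{-1}z|\lesssim q_w^{-2}$.
\end{proof}

Every sequence of letters thus determines a point, which depends continuously on it. If only $j=2$ occurs, then $x_3=(M_w^{-1}x)_3\le1/q_w$ for every prefix $w$, so $x_3=0$. The same holds with $2$ and $3$ exchanged. In particular, the expansion of a totally irrational point has a complete prefix.

\begin{lemma}\label{lem:dioph}
Assume that $q_n\le e^{2\lambda n}$ and $\rho(w_1\cdots w_n)\le e^{-\kappa n}$ for $n\ge n_0$, where $\lambda,\kappa>0$. Then the corresponding point $x$ satisfies
$$|\s Px|\ge c|P|^{-2\lambda/\kappa}\qquad(P\in\mathbb{Z}^3\setminus\{0\}),$$
where $c>0$ depends only on $\lambda,\kappa,n_0$.
\end{lemma}

\begin{proof}
Write $P=P_0+\s Pxe_1$, so that $P_0\perp x$ and $|P_0|\le4|P|$. Take the least $n\ge n_0$ with $8|P|\le e^{\kappa n}$. Then $1\le|M_{w_1\cdots w_n}^\top P|\le\frac12+|\s Px|q_n$.
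\end{proof}

\subsection{Invariant measures}

\begin{definition}
An ergodic shift-invariant probability measure $\mu$ on sequences of letters is \emph{regular} if $\log a$ is integrable and both values of $j$ have positive probability.
\end{definition}

Such a measure has finite entropy $h$, and some complete word has positive measure. By the ergodic and Shannon--McMillan--Breiman theorems, there are $\lambda,\kappa>0$ such that, almost surely, the prefix $w$ of length $n$ satisfies
\begin{equation}\label{eq:erg}
\tfrac1n\log q_w\to\lambda,\qquad\tfrac1n\log\mu([w])\to-h,\qquad\rho(w),\rho(\bar w)\le e^{-\kappa n}\ \text{ eventually}.
\end{equation}
By Lem.~\ref{lem:dioph}, almost every corresponding point is totally irrational. We thus also view $\mu$ as a measure on $Q$. The time reversal $\bar\mu$ of $\mu$ is regular, with the same entropy.

\begin{lemma}\label{lem:var}
If $\mu$ is regular and $\mu\ne\mu_G$, then $h<3\lambda$.
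\end{lemma}

\begin{proof}
One has $\mu_G([w])\asymp q_w^{-3}$, and $\log q_w$ is superadditive. So the relative entropy of $\mu$ with respect to $\mu_G$ on words of length $n$ is at most $n(3\lambda-h)+O(1)$. If it is bounded, then $\mu\ll\mu_G$, and $\mu=\mu_G$ by ergodicity.
\end{proof}

\section{Concentration near lines}\label{sec:few}

In this section, $\mu$ is regular and $h>0$. If $\mu$ were concentrated near few lines, many integer matrices would almost preserve one line. We use integrality to turn such approximate relations into exact ones, in the spirit of \cite{BG,Hoc}.

\begin{lemma}\label{lem:few}
There is $c>0$ such that, for all small $\delta$ and every set $\Pi$ of at most $\delta^{-c}$ vectors of norm one, the set
$$A=\{x\mid |\s\pi x|\le\delta\text{ for some }\pi\in\Pi\}$$
has measure $\mu(A)<1/20$.
\end{lemma}

\begin{proof}
Below, $C,C_1,C_2$ depend only on $\mu$. We shall choose a large integer $K$, and then a much larger $R$. It suffices to treat $\delta=e^{-Rk}$, with $k$ large and $\#\Pi\le e^{hk/30}$. Suppose that $\mu(A)\ge1/20$. For $x\in A$, choose measurably $\pi(x)\in\Pi$ with $|\s{\pi(x)}x|\le\delta$.

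By \eqref{eq:erg}, there are $n_0$ and a set $G$ of measure at least $1-10^{-4}$ on which prefixes of length $n\ge n_0$ satisfy
$$q_w\le e^{2\lambda n},\qquad e^{-2hn}\le\mu([w])\le e^{-hn/2},\qquad\rho(w),\rho(\bar w)\le e^{-\kappa n}.$$
The sides of $[w]$ have integer equations of norm $\lesssim q_w$. Lem.~\ref{lem:dioph} thus shows that a ball $B(x,e^{-Cn})$ with $x\in G$ lies in the cylinder of length $n$ of $x$. Its measure is at most $e^{-hn/2}$.

\medskip\noindent\emph{Step 1: many words send one line to another.}
Let $A'\subset A$ have measure at least $1/40$, and let $m\in\{k,Kk\}$. Two of the sets $T^{-im}A'$, $0\le i\le80$, intersect in measure at least $1/3240$. So there are $t\in[m,80m]$ and $\pi_1,\pi_2\in\Pi$ such that
$$Y=\{x\in G\cap A'\cap T^{-t}A'\mid\pi(x)=\pi_1,\ \pi(T^tx)=\pi_2\}$$
has measure at least $e^{-ht/10}$. At most $e^{2ht}$ cylinders of length $t$ meet $G$, and each has measure at most $e^{-ht/2}$. Hence at least $e^{ht/3}$ words $w$ of length $t$ satisfy $\mu(Y\cap[w])\ge e^{-3ht}$.

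For such a word, the bound on balls with $n=7t$ provides $x,x'\in Y\cap[w]$ with $|x-x'|\ge e^{-Ct}$. Both $\pi_1$ and $(M_w^\top)^{-1}\pi_2$ have scalar product at most $\delta$ in absolute value with $x$ and with $x'$. Both are therefore within $\delta e^{Ct}$ of a multiple of $x\times x'$. This yields
\begin{equation}\label{eq:send}
M_w^\top\pi_1=c_w\pi_2+O(\delta e^{Ct}),\qquad e^{-Ct}\le|c_w|\le e^{Ct}.
\end{equation}

\medskip\noindent\emph{Step 2: lines pass close to rational points.}
Say that a primitive $v\in\mathbb{Z}^3$ is \emph{special} for $\pi$ if $|v|\le e^{C_1k}$ and $|\s\pi v|\le\delta^{1/4}$. Suppose that the set $A'$ of those $x\in A$ for which $\pi(x)$ has no special vector has measure at least $1/40$. Apply Step 1 with $m=k$, and fix one of the words $w_0$ obtained. The matrices $N_w=M_wM_{w_0}^{-1}\in GL(3,\mathbb{Z})$ are distinct, and
$$|N_w|\le e^{Ck},\qquad N_w^\top\pi_1=c'_w\pi_1+O(\delta e^{Ck}).$$
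An integer matrix $N$ with $|N|\le e^{C_1k}$ and $|N^\top\pi_1|\le\delta^{1/4}$ is zero, since a non-zero column would provide a special vector. We choose $C_1$ large enough for the two following applications.

First, $N_wN_{w'}-N_{w'}N_w=0$. Second, the characteristic polynomial of $N_w$ is $O(\delta e^{Ck})$ at $c'_w$. One of its irreducible factors $f$ is thus $O(\delta^{1/3}e^{Ck})$ at $c'_w$, whence $f(N_w)=0$. So either $N_w=\pm\mathrm{Id}$, or $\mathbb{Q}[N_w]$ is a cubic field, which is its own centralizer.

Consequently, the $N_w$ all equal $\pm\mathrm{Id}$ or are all units of one cubic field, with conjugates bounded by $e^{Ck}$. There are only $O(k^2)$ such units. This bound is uniform in the field, because only finitely many algebraic integers of degree at most $3$ have all their conjugates in a given disc. This contradicts the lower bound $e^{ht/3}$.

\medskip\noindent\emph{Step 3: the rational points grow.}
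By Step 2, the set of those $x\in A$ for which $\pi(x)$ has a special vector has measure at least $1/40$. Apply Step 1 to it, with $m=Kk$. Take one of the words $w$ obtained, a point $x\in Y\cap[w]$, and special vectors $v$ for $\pi_1$ and $v'$ for $\pi_2$.

By \eqref{eq:send}, the vectors $x$, $v$ and $M_wv'$ all have scalar product $O(\delta^{1/4}e^{Ct})$ with $\pi_1$. The integer vector $P=v\times M_wv'$ thus satisfies
$$|P|\le e^{Ct},\qquad|\s Px|\le\delta^{1/4}e^{Ct}.$$
If $R$ is large compared with $K$, Lem.~\ref{lem:dioph} forces $P=0$. Hence $M_w^{-1}v=\pm v'$.

Write $v=v_1x+v^0$, where $v_1$ is the first entry of $v$, so that $v^0\perp e_1$. If $v_1=0$, then $|v^0|\ge1$. Otherwise $|v^0|\ge|v_2-v_1x_2|\ge e^{-C_2k}$ by Lem.~\ref{lem:dioph}. Since $|M_w^{-1}x|\le1$, Lem.~\ref{lem:rho}(2) gives
$$e^{C_1k}\ge|v'|\ge e^{\kappa Kk}e^{-C_2k}-e^{C_1k}.$$
This is false once $\kappa K>C_1+C_2+1$.
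\end{proof}

We shall use the lemma in the following form.

\begin{proposition}\label{prop:info}
There is $c>0$ with the following property, for all small $\delta$. Let $x$ be a random point of law $\mu$, and let $\pi$ be a random vector of norm one. If $|\s\pi x|\le\delta$ with probability at least $1/4$, then $I(x;\pi)\ge c\log(1/\delta)$.
\end{proposition}

\begin{proof}
Assume that $I=I(x;\pi)$ is finite. Let $\nu$ be the law of $\pi$, and $\phi$ the density of the joint law with respect to $\mu\otimes\nu$. One has $\E(\log\phi)^+\le I+1$. So, with probability at least $1/5$, both $|\s\pi x|\le\delta$ and $\phi\le J:=e^{20(I+1)}$ hold. Consequently
$$\nu\{\pi\mid|\s\pi x|\le\delta\}\ge1/(10J)$$
for a set of $x$ of measure at least $1/10$. Draw $\lceil10J\rceil$ independent vectors of law $\nu$. The expected measure of the corresponding set $A$ is at least $(1-e^{-1})/10>1/20$. Lem.~\ref{lem:few} then bounds $J$ from below by a negative power of $\delta$.
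\end{proof}

\section{Rigidity}\label{sec:rigid}

We now classify the invariant measures which are absolutely continuous along lines.

\begin{theorem}\label{th:rigid}
Let $(w_n,\pi_n)_{n\in\mathbb{Z}}$ be an ergodic stationary sequence of letters and lines, and let $x_n$ be the point determined by $w_{n+1}w_{n+2}\cdots$. Assume that:
\begin{enumerate}
\item the law $\mu$ of the sequence of letters is regular;
\item $x_n$ lies on $\pi_n$, and $\pi_n$ is proportional to $B_{w_n}\pi_{n-1}$;
\item the conditional law of $x_0$ given $\pi_0$ is absolutely continuous with respect to length on $\pi_0$.
\end{enumerate}
Then $\mu=\mu_G$.
\end{theorem}

The idea is the following. If $\mu\ne\mu_G$, the lines through a small cylinder are almost parallel. Their images are then almost concurrent, at a point which is tied to the past letters. But the present carries little information about the past, and this contradicts Prop.~\ref{prop:info}.

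\begin{proof}
Suppose that $\mu\ne\mu_G$, so that $h<3\lambda$. Let $m$ be the law of $(x_0,\pi_0)$, $\nu$ the law of $\pi_0$, and $m_\pi$ the conditional laws. Write $W=w_1\cdots w_n$. By the ergodic theorem and Lem.~\ref{lem:rho}, $\frac1n\log|M_W^\top\pi_0|$ tends almost surely to a constant $\beta\in[-\lambda,0]$. Put
$$\chi=2\lambda+\beta\ge\lambda,\qquad\chi'=\lambda-\beta\ge\lambda,\qquad\alpha=(h-\chi)/\chi'.$$
Then $\chi+\chi'=3\lambda$, so $\alpha<1$.

Fix a small $\varepsilon>0$. Take a set $G$ with $m(G)>1-\varepsilon$ on which the conditional densities are bounded and, for all $n\ge n_0$, the quantities $\log q_W$, $\log|M_W^\top\pi_0|$ and $\log\mu([W])$ are within $\varepsilon n$ of $\lambda n$, $\beta n$ and $-hn$. We write $\preceq$ for an inequality valid up to a factor $C_\varepsilon e^{O(\varepsilon)n}$, and set $r=e^{-\chi n}$ and $b=e^{-\chi'n}$. By Lem.~\ref{lem:rho}(4), for $(x_0,\pi_0)\in G$,
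\begin{equation}\label{eq:shape}
[W]\text{ lies within distance}\preceq b\text{ of }\pi_0,\text{ and meets it in length}\preceq r.
\end{equation}
There are $\preceq e^{hn}$ such cylinders, so $m(G)\preceq e^{hn}r$. As $\varepsilon$ is arbitrary, $h\ge\chi>0$.

\medskip\noindent\emph{Step 1: the law of the line is spread out.}
Let $\pi_*$ be any line, and consider the pairs $(x_0,\pi_0)\in G$ with $|\pi_0\times\pi_*|\le b$. Their cylinders $[W]$ lie in one strip of width $\preceq b$, and have area $\succeq rb$. There are thus $\preceq1/r$ of them, and their total measure is $\preceq e^{-hn}/r=b^\alpha$. Let $\mathcal{G}=\{\pi\mid m_\pi(G)\ge1/2\}$. Since $n$ is arbitrary, we obtain
\begin{equation}\label{eq:frost}
\nu\{\pi\in\mathcal{G}\mid|\pi\times\pi_*|\le\theta\}\le C_\varepsilon\theta^{\alpha-O(\varepsilon)}\qquad(0<\theta\le2).
\end{equation}
The set $G'=G\cap\{\pi_0\in\mathcal{G}\}$ has measure at least $1-2\varepsilon$.

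\medskip\noindent\emph{Step 2: lines through one cylinder are almost parallel.}
Let $(x_0,\pi_0)$ and $(x_0',\pi_0')$ have law $m$, have the same word $W$, and be independent given $W$. Put $\theta_0=be^{\lambda n/2}\le e^{-\lambda n/2}$. We claim that
\begin{equation}\label{eq:par}
|\pi_0\times\pi_0'|\le\theta_0\quad\text{with probability tending to one.}
\end{equation}
The computation is that of Marstrand's projection theorem \cite{Mar}. On $G'\times G'$, the joint law has density $\preceq e^{hn}$ with respect to $m\otimes m$. Fix two lines at distance $\theta$. By \eqref{eq:shape}, the point $x_0$ is within $\preceq b$ of $\pi_0'$, so it lies in a segment of $\pi_0$ of length $\preceq b/\theta$. Given $x_0$, the point $x_0'$ lies in a segment of $\pi_0'$ of length $\preceq r$. Sum over dyadic $\theta\ge\theta_0$, using \eqref{eq:frost} and $\alpha<1$. The probability that both pairs are in $G'$ and that $|\pi_0\times\pi'_0|>\theta_0$ is
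$$\preceq e^{hn}\,r\,b\,\theta_0^{\alpha-1}=(b/\theta_0)^{1-\alpha}=e^{-(1-\alpha)\lambda n/2}.$$
For $\varepsilon$ small this tends to zero. Letting $\varepsilon\to0$ proves \eqref{eq:par}.

\medskip\noindent\emph{Step 3: the line carries little information about the past.}
By \eqref{eq:par}, $\pi_0$ is a limit in probability of functions of $w_1\cdots w_n$. It is thus a function of $x_0$. By stationarity, $\pi_n$ is a function of $x_n$. The chain rule for entropy gives
$$I(W;x_n)=H(W)-nh=o(n).$$
Let $\pi_n'$ be the line $M_W^\top\pi_0'$. Conditional independence yields
\begin{equation}\label{eq:small}
I(x_n;\pi_n')\le I(x_n;W)=o(n),\qquad I(W;\pi_n,\pi_n')\le2I(W;\pi_n)=o(n).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Let $y_W=M_W^\top e_1/q_W$, a point of $[\bar W]$. Since $\det M_W=\pm1$,
$$|\det(\pi_n,\pi_n',y_W)|=\frac{|\det(\pi_0,\pi_0',e_1)|}{q_W\,|M_W^\top\pi_0|\,|M_W^\top\pi_0'|}.$$
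By \eqref{eq:par}, with probability tending to one, this is at most
$$\theta_0e^{-(\lambda+2\beta)n+o(n)}=e^{-(\beta+3\lambda/2)n+o(n)}\le e^{-\lambda n/3}.$$
Put $\delta=e^{-\lambda n/10}$. One of the two events $|\pi_n\times\pi_n'|\le\delta$ and $|\pi_n\times\pi_n'|>\delta$ has probability at least $1/2$.

On the first event, $|\s{\pi_n'}{x_n}|\lesssim\delta$. For $n$ large, this contradicts Prop.~\ref{prop:info} and \eqref{eq:small}.

For the second event, let $\varpi$ be $\pi_n\times\pi_n'$ normalized to have norm one. Let $y$ be a point of law $\bar\mu$ whose expansion begins with $\bar W$, and which is independent of $(\pi_n,\pi'_n)$ given $W$. One has $|y-y_W|\lesssim1/q_W$. So $|\s\varpi y|\lesssim\delta$ with probability at least $1/2-o(1)$. On the other hand, $I(y;\varpi)\le I(W;\pi_n,\pi_n')=o(n)$. This contradicts Prop.~\ref{prop:info} applied to $\bar\mu$.
\end{proof}

\section{Images of an arc}\label{sec:arcs}

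Th.~\ref{th:main} is local. We may thus assume that $\gamma$ lies in the interior of $Q$ and has the form
$$\gamma(u)=x^0+uf_1+\varphi(u)f_2,$$
where $u$ ranges over a compact interval and $(f_1,f_2)$ is a basis of $e_1^\perp$. We may also assume that either $\varphi=0$, or $0<\max\varphi''\le2\min\varphi''$. Constants may now depend on $\gamma$.

Let $f=\s P\gamma$ with $P\in\mathbb{R}^3$. For any interval $J$ and any $E\subset J$ of positive measure,
\begin{equation}\label{eq:good}
|J|\sup_J|f'|\lesssim\sup_J|f|\lesssim(|J|/|E|)^2\sup_E|f|.
\end{equation}
Indeed, $E$ contains three points at mutual distances at least $|E|/4$. Divided differences bound $f'$ and $f''$ at some points of $J$, and $f''$ varies by a factor at most $2$.

\subsection{Distortion and growth}

Choose $u$ uniformly at random. Almost surely $\gamma(u)$ is totally irrational, and we put $x_n=T^n\gamma(u)$. The atoms of the $\sigma$-algebra $\F_n$ are the connected components of the sets $\gamma^{-1}(\operatorname{int}[w])$, with $w$ of length $n$.

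The image under $T^n\gamma$ of the atom $J$ containing $u$ is the \emph{arc at time $n$}. Its length is denoted by $L_n$. It is a segment of an irrational line, or it meets each line at most twice. By Crofton's formula, its part in any square of side $r$ has length at most $4r$. In particular $L_n\le4$.

On $J$, put
$$\Gamma=M_w^{-1}\gamma,\qquad V=M_w^{-1}\gamma',\qquad g_n=|V|.$$
Then $|\Gamma|\asymp1/q_w$ and $V\perp M_w^\top e_1$. By Lem.~\ref{lem:rho}(2), $g_n$ is non-decreasing in $n$. The tangent line at $x_n$ is $\Gamma\times V$, and $|\Gamma\times V|\asymp g_n/q_w$. The point $x_n$ thus moves at speed $\asymp q_wg_n$.

Since $|V'|\lesssim q_w$, the function $\log g_n$ is uniformly Lipschitz with respect to arc length at time $n$. So $g_n$ varies by a bounded factor on $J$, and the conditional law of $x_n$ has density $\asymp1/L_n$ on the arc. The determinant of $(\Gamma,V,V')$ is, up to sign, that of $(\gamma,\gamma',\gamma'')$. Hence
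\begin{equation}\label{eq:curv}
\text{the arc at time $n$ has curvature }\lesssim g_n^{-3}.
\end{equation}

From now on, we compare two times $n$ and $n+N$. We write $\E$ for conditional expectation given $\F_n$, and
$$L=L_n,\quad L'=L_{n+N},\quad M=M_{w_{n+1}\cdots w_{n+N}},\quad q=M_{11},\quad G=g_{n+N}/g_n.$$
Thus $1\le G\lesssim q$. If $\pi$ is the tangent line at $x_n$, the above formulas show that
\begin{equation}\label{eq:step}
|M^\top\pi|\asymp G/q,\qquad\text{a sub-atom has conditional probability}\asymp L'/(qGL).
\end{equation}

The next statement is a growth lemma, of the kind used for billiards \cite{Che}.

\begin{lemma}\label{lem:growth}
There are $C$ and $\vartheta<1$ such that, for all $n$ and $N\geq1$,
$$\E[q^{1/2}/L']\le C^N/L,\qquad\E[1/L']\le C\vartheta^N/L+C.$$
\end{lemma}

\begin{proof}
By \eqref{eq:step}, $\E[q^{1/2}/L']\asymp Z_N/L$, where $Z_N$ is the sum of $q^{-1/2}G^{-1}$ over the sub-atoms.

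Consider first $N=1$, and the letters with $a\ge R$. By symmetry, take $j=2$. The cylinder is then a trapezoid with vertical sides $x_2=1/a$ and $x_2=1/(a+1)$. A sub-arc which joins these sides has $L'\ge1$. It thus contributes $\lesssim a^{1/2}$ times its length. The sub-arcs with $a\geq2^i$ have total length $\lesssim2^{-i}$, so these contributions add up to $O(R^{-1/2})$.

Any other sub-arc ends at an end of the arc, ends on the diagonal, or has a vertical tangent. By convexity there are $O(1)$ of them, and each contributes $O(R^{-1/2})$. By induction, $Z_N\le C^N$, and the words containing a letter with $a\ge R$ contribute at most $NC^NR^{-1/2}$.

Next, a point belongs to at most $16$ closed cylinders of any given length. To see this, count its possible expansions:
\begin{itemize}
\item The point $e_1$ has none. A point with one zero coordinate keeps it, and its expansion can branch only once, just before reaching $e_1$. It has at most $2$ expansions.
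\item A point with $\max(x_2,x_3)=1$ has at most two possible first letters, each leading to a zero coordinate. It has at most $4$ expansions.
\item For any other point, the first ambiguous step offers at most $4$ letters, each leading to the boundary of $Q$.
\end{itemize}
There are finitely many words of length $N$ with all $a<R$. By compactness, an arc shorter than some $L(N,R)>0$ meets at most $16$ of their cylinders, each in $O(1)$ components. For such an arc,
$$Z_N\lesssim2^{-N/6}+NC^NR^{-1/2}.$$
Choose $N=N_0$ large, then $R$ large. We get $\E[1/L']\le1/(2L)$ for short arcs, and $\E[1/L']\le C$ for the others. Iteration gives the second inequality.
\end{proof}

\begin{lemma}\label{lem:straight}
For every $L_*>0$, $\E[1/G]\to0$ as $N\to\infty$, uniformly over $n$ and the atoms with $L\ge L_*$. In particular, $g_n\to\infty$ almost surely.
\end{lemma}

\begin{proof}
Fix $b>0$. We claim that there are $N_1$ and $p>0$ such that, for $N=N_1$ and on every atom with $L\ge b$, one has $G\ge1+p$ with conditional probability at least $p$.

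Otherwise, take a counterexample for each pair $(N_1,p)=(k,1/k)$. By \eqref{eq:curv}, a subsequence of these arcs converges in the $C^1$ topology. Suppose that the limit contains a totally irrational point. This point is interior to a cylinder $[w]$ with $w$ complete. A definite proportion of each late arc lies in $[w]$, and there $G\ge1/\rho(\bar w)>1$ by Lem.~\ref{lem:rho}. This is a contradiction.

So, by Baire's theorem, a sub-arc of the limit lies in a rational line, with integer equation $P$. On the corresponding sub-arcs, the tangent lines $\pi$ tend to $P/|P|$. Fix $N$. By Lem.~\ref{lem:growth}, $q$ is bounded outside a set of arbitrarily small probability. Since $|M^\top P|\ge1$, we get $|M^\top\pi|\ge1/(2|P|)$ on a definite proportion of each late arc. By \eqref{eq:step}, $G\gtrsim2^{N/3}/|P|$ there. For $N$ large this is again a contradiction, and the claim follows.

Now put $m_i=\E[g_n/g_{n+iN_1}]$. By Lem.~\ref{lem:growth}, the conditional probability that $L_{n+iN_1}<b$ is at most $Cb/L_*$. The claim and bounded distortion give $p'>0$, depending only on $b$, such that
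$$m_{i+1}\le(1-p')m_i+p'Cb/L_*.$$
As $b$ is arbitrary and $g_n$ is monotone, the lemma follows.
\end{proof}

\subsection{Rational lines}

Rational lines carry invariant measures of their own, and we must show that the arcs do not linger near them. We use a height function of the kind introduced in \cite{EMM}.

For a primitive $P\in\mathbb{Z}^3$, considered up to sign, let $H=|P|$, and let $S$ be the supremum of $|\s Px|$ over the arc at time $n$. Apply the first inequality of \eqref{eq:good} to $f=\s P\Gamma$, and recall that $L\asymp q_wg_n|J|$. Since $P\times(\Gamma\times V)=f'\Gamma-fV$, every tangent line $\pi$ of the arc satisfies
\begin{equation}\label{eq:near}
|P\times\pi|\lesssim S/L.
\end{equation}
Say that $P$ is \emph{close} at time $n$ if $HS\le c_0L$, where $c_0$ is a small constant. By \eqref{eq:near}, two close vectors whose norms are within a factor $2$ have a cross product of norm less than $1$. Hence
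\begin{equation}\label{eq:one}
\text{at most one close vector has its norm in a given dyadic interval.}
\end{equation}
Put $\eta=1/20$. For a parameter $\sigma\in(1,5/4]$, define
$$\Phi_n=\sum_{P\text{ close}}(LSH^\sigma)^{-\eta},\qquad\Psi_n=\frac1{L_n}+\Phi_n.$$
The number $\Phi_0$ is finite. For a curved arc one has $S\gtrsim H$, so only finitely many vectors are close. For a Diophantine line one has $S\gtrsim H^{-(1+\sigma)/2}$, and the series converges by \eqref{eq:one}. This is where the hypothesis on lines is used.

\begin{lemma}\label{lem:drift}
There are $N$, $\sigma$ and $C$ such that $\E[\Psi_{n+N}]\le\frac34\Psi_n+C$ for all $n$.
\end{lemma}

\begin{proof}
The map $P\mapsto P'=M^\top P$ permutes the primitive vectors. Let $H'$ and $S'$ refer to $P'$ at time $n+N$. Put $U=|\s P{x_n}|/S$. The second inequality of \eqref{eq:good}, together with \eqref{eq:step}, gives
$$\E[U^{-1/4}]\lesssim1,\qquad S'\gtrsim qUS,\qquad S'\gtrsim qS(L'/q^2)^2.$$
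We split the terms of $\Phi_{n+N}$ into two classes, using a small constant $c_1\le c_0$.

\emph{First class: $HS>c_1L/q^2$.} Since $H'\gtrsim H/q$, one has $H'S'\gtrsim LL'^2/q^6$. By \eqref{eq:one} at time $n+N$, these terms add up to at most
$$C\Big(\frac{q^6}{LL'^3}\Big)^\eta\sum_{i\ge0}2^{-i(\sigma-1)\eta}\le C_\sigma L^{-\eta}\Big(\frac{q^{1/2}}{L'}\Big)^{12\eta}.$$
By Lem.~\ref{lem:growth} and Jensen's inequality, the expectation is at most $C_{N,\sigma}L^{-13\eta}$. As $13\eta<1$, this is at most $1/(4L)+C'_{N,\sigma}$.

\emph{Second class: $HS\le c_1L/q^2$.} Then $P$ is close at time $n$. By \eqref{eq:near}, it differs by $O(c_1H/q^2)$ from a multiple of the tangent line $\pi$ at $x_n$. For $c_1$ small, \eqref{eq:step} yields $H'\gtrsim HG/q$. Therefore
$$(L'S'H'^\sigma)^{-\eta}\lesssim(LSH^\sigma)^{-\eta}\,\big(X^{1-\epsilon}\,Y^\epsilon\,G^{-1}U^{-1}\big)^\eta,$$
where $X=L/L'$, $Y=q^{1/2}X$ and $\epsilon=2(\sigma-1)\le1/2$. The implied constant depends neither on $N$ nor on $\sigma$. By H\"older's inequality, the last factor has expectation
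$$\lesssim(\E X)^{\eta(1-\epsilon)}\,(\E Y)^{\eta\epsilon}\,(\E G^{-1})^\eta.$$
Here $\E Y\le C^N$, $\E X\le C\vartheta^N+CL$, and $\E G^{-1}\le1$. For $N$ large, $\E X$ is as small as we like on arcs shorter than a suitable $L_*$. By Lem.~\ref{lem:straight}, so is $\E G^{-1}$ on all other arcs. Having fixed $N$, take $\sigma$ so close to $1$ that $C^{N\epsilon}\le2$. The second class then has expectation at most $\Phi_n/2$.

Last, for $N$ large, $\E[1/L']\le1/(2L)+C$. Adding the three estimates gives the result.
\end{proof}

\begin{proposition}\label{prop:avg}
Let $a_n$ be the first component of $w_n$. Almost surely,
$$\limsup_{m\to\infty}\frac1m\sum_{n=1}^m\big(\Psi_n^{1/2}+a_n^{1/4}\big)<\infty.$$
\end{proposition}

\begin{proof}
The estimates of the previous proof also show that $\Psi_1,\dots,\Psi_{N-1}$ are integrable. By Lem.~\ref{lem:drift}, the variables $\Psi_n^{1/2}$ are thus bounded in $L^2$. They satisfy $\E[\Psi_{n+N}^{1/2}]\le0.9\,\Psi_n^{1/2}+C$. The strong law for martingale differences, applied along each residue class modulo $N$, bounds their averages. The same law applies to $a_n^{1/4}$, because $\E[a_{n+1}^{1/2}]\lesssim1/L_n\le\Psi_n$ by Lem.~\ref{lem:growth}.
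\end{proof}

\section{Typical points}\label{sec:proof}

It remains to pass to the limit along an orbit and to apply the rigidity theorem.

\begin{proof}[Proof of Th.~\ref{th:main}]
Let $\pi_n$ be the tangent line at the midpoint of the arc at time $n$. It is $\F_n$-measurable. For a given $u$, extend the sequence $\xi=(w_n,\pi_n,L_n)_{n\ge1}$ arbitrarily to $n\le0$, and consider the empirical measures of its shifts. By Prop.~\ref{prop:avg}, they are almost surely tight. Let $\mathbf{P}$ be a limit point.

The measure $\mathbf{P}$ is stationary. Under it, $\log a$ is integrable and $L_0>0$ almost surely. By \eqref{eq:curv} and Lem.~\ref{lem:straight}, the curvature of the arcs tends to zero. So condition 2 of Th.~\ref{th:rigid} holds $\mathbf{P}$-almost surely.

\emph{Absolute continuity.} Let $F\ge0$ be a continuous, compactly supported function of finitely many coordinates of index at most $0$. Let $\psi\ge0$ be a continuous, compactly supported function on the plane $x_1=1$. Write $F_n$ for the value of $F$ on the $n$-th shift of $\xi$, and put $X_n=F_nL_n\psi(x_n)$.

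Cylinders shrink uniformly. So $X_n$ differs from its conditional expectation given $\F_{n+k}$ by an amount which tends to zero as $k\to\infty$, uniformly in $n$. By the strong law for bounded martingale differences, the averages of $X_n-\E[X_n|\F_n]$ tend almost surely to zero. Bounded distortion and vanishing curvature give
$$\E[X_n|\F_n]\le CF_n\int_{\pi_n}\psi+o(1).$$
Using a countable dense family of pairs $(F,\psi)$, we conclude that, for almost every $u$ and every limit point $\mathbf{P}$,
$$\int FL_0\,\psi(x_0)\,d\mathbf{P}\le C\int F\Big(\int_{\pi_0}\psi\Big)d\mathbf{P}.$$
Thus, given all coordinates of index at most $0$, the law of $x_0$ has density at most $C/L_0$ on $\pi_0$. Shift-invariant events are measurable with respect to these coordinates, up to null sets. So the same holds in almost every ergodic component of $\mathbf{P}$. This gives condition 3.

\emph{Regularity.} Suppose that a set of components of positive weight uses only $j=2$; the case $j=3$ is symmetric. In these components $x_0$ lies on the side $x_3=0$. By condition 3, $\pi_0$ is that side.

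There is then $p>0$ such that, for every $\varepsilon>0$, the arc lies within $\varepsilon$ of that side at a set of times of upper density at least $p$. At such a time, either $e_3$ is close and $\Phi_n\gtrsim\varepsilon^{-\eta}$, or it is not and $1/L_n\gtrsim1/\varepsilon$. Letting $\varepsilon\to0$ contradicts Prop.~\ref{prop:avg}. So condition 1 holds in almost every component.

By Th.~\ref{th:rigid}, the letters have law $\mu_G$ under every limit point $\mathbf{P}$. Hence every word occurs with the required frequency. The summand in \eqref{eq:levy} is a continuous function of the sequence of letters, and is bounded in absolute value by $\log(a+1)$. It is uniformly integrable along the orbit, by Prop.~\ref{prop:avg}. Therefore $\frac1n\log q_n\to\lambda_G$.
\end{proof}

The second Lyapunov exponent of the algorithm is
$$\lambda_G'=\inf_k\frac1k\int\log\rho(w_1\cdots w_k)\,d\mu_G.$$
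It is negative by Lem.~\ref{lem:rho}. The ratio $\lambda_G'/\lambda_G$ governs the quality of approximation at Lebesgue-almost every point \cite{Lag}. Let $(q_n,p_n,p_n')$ be the first column of $M_{w_1\cdots w_n}$.

\begin{corollary}\label{cor:rate}
Let $\gamma$ be as in Th.~\ref{th:main}. For almost every $x\in\gamma$,
$$\max\big(|q_nx_2-p_n|,|q_nx_3-p_n'|\big)\le q_n^{\lambda_G'/\lambda_G+o(1)}.$$
In particular, for almost every $t\in(0,1)$, the Brun algorithm converges strongly, at an exponential rate, at $(1,t,t^2)$. Moreover, in the desubstitution of the stepped planes with this normal vector, each word $w$ of Brun substitutions occurs with frequency $\mu_G([w])$.
\end{corollary}

\begin{proof}
Taking $P=e_2-x_2e_1$ and $P=e_3-x_3e_1$ bounds the left-hand side by $\rho(w_1\cdots w_n)$. By Lem.~\ref{lem:rho}(1), for every $k$,
$$\log\rho(w_1\cdots w_n)\le\frac1k\sum_{i=0}^{n-k}\log\rho(w_{i+1}\cdots w_{i+k}).$$
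The terms are non-positive. At a typical point, Fatou's lemma thus gives $\limsup\frac1n\log\rho(w_1\cdots w_n)\le\lambda_G'$. The last assertion holds because a stepped plane and its normal vector have the same Brun expansion \cite[Sec.~5.2]{BF}.
\end{proof}

\section{Additional remarks}\label{sec:rem}

Some arithmetic hypothesis on lines is necessary, and irrationality is not enough. A typical point satisfies the assumptions of Lem.~\ref{lem:dioph}, since a complete word occurs in its expansion with positive frequency. Consider a line $\pi$ such that, for every $k$, one has $|P\times\pi|\le|P|^{-k}$ for infinitely many integer vectors $P$. It contains no typical point at all, and such lines form a residual set. We have not determined the critical exponent between these lines and the Diophantine ones.

The proof is specific to the Brun algorithm in $\mathbb{R}^3$. It uses the inequality $\rho\le1$ throughout. The last step of Th.~\ref{th:rigid} also uses the symmetry of the matrices, which makes the past of an expansion a Brun expansion again. The Jacobi--Perron algorithm and higher dimensions would need other arguments. We obtain no rate of equidistribution.

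Last, our results concern almost every point of a curve, and say nothing about an individual algebraic vector. They do not settle the questions of \cite{BF} on a Lagrange theorem for fixed-point stepped planes and on linear recurrence. For the latter, they suggest asking whether a badly approximable vector can be typical, which cannot happen for ordinary continued fractions.

\begin{thebibliography}{BEFR}

\bibitem[ALOS]{ALOS} S.~Alvarez, M.~Leguil, D.~Obata, B.~Santiago, \emph{Rigidity of $u$-Gibbs measures near conservative Anosov diffeomorphisms on $\mathbb{T}^3$}, arXiv:2208.00126.

\bibitem[AN93]{AN} P.~Arnoux, A.~Nogueira, \emph{Mesures de Gauss pour des algorithmes de fractions continues multidimensionnelles}, Ann. Sci. \'Ecole Norm. Sup. {\bf 26} (1993), 645--664.

\bibitem[AD]{AD} A.~Avila, V.~Delecroix, \emph{Some monoids of Pisot matrices}, arXiv:1506.03692.

\bibitem[BCLP]{BCLP} V.~Berth\'e, S.~Cantrell, J.~Lee, M.~Pollicott, \emph{Multidimensional statistics for finite orbits of generalised continued fractions}, arXiv:2507.11295.

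\bibitem[BF]{BF} V.~Berth\'e, Th.~Fernique, \emph{Brun expansions of stepped surfaces}, arXiv:1608.03965.

\bibitem[BST]{BST} V.~Berth\'e, W.~Steiner, J.~M.~Thuswaldner, \emph{Multidimensional continued fractions and symbolic codings of toral translations}, arXiv:2005.13038.

\bibitem[BG08]{BG} J.~Bourgain, A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $SU(2)$}, Invent. Math. {\bf 171} (2008), 83--121.

\bibitem[BEFR]{BEFR} A.~Brown, A.~Eskin, S.~Filip, F.~Rodriguez Hertz, \emph{Measure rigidity for generalized $u$-Gibbs states and stationary measures via the factorization method}, arXiv:2502.14042.

\bibitem[CS]{CS} M.~Cantarino, B.~Santiago, \emph{$u$-Gibbs measure rigidity for partially hyperbolic endomorphisms on surfaces}, arXiv:2407.03780.

\bibitem[Che99]{Che} N.~Chernov, \emph{Decay of correlations and dispersing billiards}, J. Stat. Phys. {\bf 94} (1999), 513--556.

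\bibitem[EMM98]{EMM} A.~Eskin, G.~Margulis, S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. {\bf 147} (1998), 93--141.

\bibitem[FSU]{FSU} K.~Fr\k{a}czek, R.~Shi, C.~Ulcigrai, \emph{Genericity on curves and applications: pseudo-integrable billiards, Eaton lenses and gap distributions}, arXiv:1508.03946.

\bibitem[FIKO96]{FIKO} T.~Fujita, S.~Ito, M.~Keane, M.~Ohtsuki, \emph{On almost everywhere exponential convergence of the modified Jacobi--Perron algorithm: a corrected proof}, Ergodic Theory Dynam. Systems {\bf 16} (1996), 1345--1352.

\bibitem[Hoc14]{Hoc} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. {\bf 180} (2014), 773--822.

\bibitem[KM98]{KM} D.~Kleinbock, G.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. {\bf 148} (1998), 339--360.

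\bibitem[Lag93]{Lag} J.~C.~Lagarias, \emph{The quality of the Diophantine approximations found by the Jacobi--Perron algorithm and related algorithms}, Monatsh. Math. {\bf 115} (1993), 299--328.

\bibitem[Mar54]{Mar} J.~M.~Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. {\bf 4} (1954), 257--302.

\bibitem[PU30]{PU} R.~E.~A.~C.~Paley, H.~D.~Ursell, \emph{Continued fractions in several dimensions}, Proc. Cambridge Philos. Soc. {\bf 26} (1930), 127--144.

\bibitem[PS82]{PS} Ya.~Pesin, Ya.~Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems {\bf 2} (1982), 417--438.

\bibitem[Sch00]{Sch} F.~Schweiger, \emph{Multidimensional continued fractions}, Oxford Univ. Press, 2000.

\bibitem[Sha]{Sha} N.~A.~Shah, \emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation}, arXiv:0802.3278.

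\bibitem[SY]{SY} N.~A.~Shah, P.~Yang, \emph{Birkhoff genericity on affine subspaces in horospheres}, arXiv:2606.08199.

\bibitem[SW]{SW} O.~N.~Solan, A.~Wieser, \emph{Birkhoff generic points on curves in horospheres}, arXiv:2301.10671.

\bibitem[Tsu]{Tsu} M.~Tsujii, \emph{Physical measures for partially hyperbolic surface endomorphisms}, arXiv:math/0301243.

\end{thebibliography}
\end{document}
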